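# A short proof of the renormalised energy expansions for circle-valued maps with a prescribed singular set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badran classified the $\mathbb S^1$-valued harmonic maps on a closed manifold with a prescribed singular set of codimension two. He also expanded three relaxations of their energy to constant order. We give a short proof of both theorems. One argument treats all three relaxations: a degree inequality near the singular set, and a divergence-free test field away from it. The proof also shows that the fractional expansion, as originally stated, misses an explicit multiple of the volume of the singular set.

## 1. Introduction

### Statements

Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$, and let $\Delta=dd^*+d^*d$. Let $\Lambda\cong H^1(M,2\pi\mathbb Z)$ be the lattice of harmonic 1-forms with periods in $2\pi\mathbb Z$. For complex-valued $u$, put $ju=\operatorname{Im}(\bar u\,du)$. For $\mathbb S^1$-valued maps, $|ju|=|du|$ and $j(uv)=ju+jv$.

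Let $Z=\partial S$, where $S$ is an integral $(n-1)$-current. A map $u\in W^{1,1}(M;\mathbb S^1)$ has *singular set* $Z$ if
$$\int_M ju\wedge d\zeta=2\pi Z(\zeta)\quad\text{for all smooth $(n-2)$-forms }\zeta .$$
It is *distributionally harmonic* if $d^*ju=0$.

Since $Z$ vanishes on harmonic forms, there is a unique distributional $(n-2)$-form $A$, orthogonal to them, with $\int(A,\Delta\zeta)=2\pi Z(\zeta)$ for all $\zeta$. Define the 1-form $\eta$ by $\star\eta=dA$.

**Theorem A.** *Up to constant phases, the distributionally harmonic maps with singular set $Z$ form a family $(u_\alpha)_{\alpha\in\Lambda}$, with*
$$j_\alpha:=ju_\alpha=\eta+\omega_0+\alpha$$
*for a fixed harmonic form $\omega_0$. They are smooth and harmonic outside $\operatorname{spt}Z$.*

Put $e_\alpha=\int_M|\omega_0+\alpha|^2$. Now suppose that $Z=\partial S$ is integration over a closed, oriented, embedded $C^{1,1}$ submanifold $\Sigma$. Write
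$$L=\mathcal H^{n-2}(\Sigma),\qquad r=\operatorname{dist}(\cdot,\Sigma),\qquad T_\delta=\{r<\delta\},\qquad M_\delta=\{r>\delta\}.$$
A *meridian* is a small, positively oriented normal circle around $\Sigma$.

Let $\tau$ be a Lipschitz $(n-2)$-form, supported near $\Sigma$, that equals the unit tangent form along $\Sigma$. Lemma 1 shows that $R=A-\log(1/r)\,\tau$ is continuous. The *renormalised energy* is
$$W=2\pi\int_\Sigma R .$$
Thus $W$ is the interaction $4\pi^2\int_\Sigma\int_\Sigma G$ with its logarithmic divergence removed, where $G$ is the Green kernel of $\Delta$. This is the energy $W_M$ of [B], where the regular part is written with the opposite sign.

There are three problems, each with a small parameter $\varepsilon>0$.

**(I)** Minimise $E_\varepsilon(u)=\int_{M_\varepsilon}|du|^2$ over $u\in H^1(M_\varepsilon;\mathbb S^1)$ of degree one on almost every meridian.

**(II)** With $p=2-\varepsilon$, minimise $E_\varepsilon(u)=\int_M|du|^p$ over $u\in W^{1,p}(M;\mathbb S^1)$ with singular set $Z$.

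**(III)** With $2s=2-\varepsilon$, minimise $E_\varepsilon(u)=\|\Delta^{s/2}u\|_{L^2}^2$ over $u\in H^s(M;\mathbb S^1)$ with singular set $Z$. As in [B], this means that $u=e^{i\varphi}v$, where $\varphi\in H^s$ and $v\in W^{1,2s}(M;\mathbb S^1)$ has singular set $Z$.

The *sector* $\mathcal S_\alpha$ consists of the maps $e^{i\varphi}u_\alpha$ with $\varphi$ real and in $H^1(M_\varepsilon)$, $W^{1,p}$, or $H^s+W^{1,2s}$, respectively. In (III), [B] uses only $H^s$ phases, which gives the same infimum by Lemma 4.

With $\Gamma$ denoting Euler's function, put
$$c_s=2^{2s-1}\frac{\Gamma(s+\frac12)}{\Gamma(\frac32-s)},\qquad
N_\varepsilon=\begin{cases}2\pi L\log(1/\varepsilon)&\text{in (I)},\\ 2\pi L/(2-p)&\text{in (II)},\\ 2\pi L\,c_s/(2-2s)&\text{in (III)}.\end{cases}$$

**Theorem B.** *In each of the three problems:*

*(a) The admissible class is the disjoint union of the sectors. The minimum is attained on each sector and on the whole class.*

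*(b) For every $\alpha\in\Lambda$,*
$$\min_{\mathcal S_\alpha}E_\varepsilon=N_\varepsilon+W+e_\alpha+o(1)\qquad(\varepsilon\to0).$$
*In (I) the error is $O(\varepsilon^\beta)$ for every $\beta<1$.*

*(c) For small $\varepsilon$, every global minimiser lies in one of the finitely many sectors with least $e_\alpha$. In particular, its energy has the expansion in (b).*

### A correction to the fractional formula

Let $\gamma$ be Euler's constant. The values $(\Gamma'/\Gamma)(\frac12)=-\gamma-2\log2$ and $(\Gamma'/\Gamma)(\frac32)=2-\gamma-2\log2$ give
$$c_s=1+\kappa\varepsilon+O(\varepsilon^2),\qquad \kappa=\gamma+\log2-1\approx0.2704 .$$
So in (III), Theorem B says
$$\min_{\mathcal S_\alpha}\|\Delta^{s/2}u\|_{L^2}^2=\frac{2\pi L}{2-2s}+W+e_\alpha+2\pi\kappa L+o(1).$$

The statement in [B] omits $2\pi\kappa L$, and so is false as printed. The term cannot be absorbed into $W$, which is fixed by (I) and (II). The printed formula holds verbatim if the energy is divided by $c_s$. This factor tends to 1 and changes no minimiser.

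Our normalisation is the spectral one used in the proof in [B]. The heat-kernel double integral also written there is twice as large; see [CFS].

### Previous work and what is new

For point singularities, the renormalised energy is due to Bethuel, Brezis and Hélein [BBH]. Its appearance in the $p$-energy is due to Hardt and Lin [HL]. Ignat and Jerrard [IJ] treated closed surfaces, including the lattice of harmonic forms. Alberti, Baldo and Orlandi [ABO] constructed Sobolev maps with prescribed Jacobian. Caselli, Freguglia and Picenni [CFP1, CFP2] obtained the leading term of (III) as a $\Gamma$-limit, most recently for general boundaries in closed manifolds.

Apart from the correction above, Theorems A and B are due to Badran [B]. I know of no other proof of the constant-order expansions in this generality. The new contribution is the proof, together with the constant $\kappa$.

| Step | In [B] | Here |
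|---|---|---|
| Existence of $u_\alpha$ | Diagram chase in relative cohomology | One Hodge decomposition |
| Behaviour near $\Sigma$ | Mixed-norm Calderón–Zygmund theory | One use of ordinary $W^{1,q}$ regularity |
| Problem (I) | De Giorgi iteration on perforated domains | An explicit extension of the phase |
| Upper bounds in (II), (III) | Gluing to the minimiser of (I) | The competitor $u_\alpha$ itself |
| Lower bounds outside the tube | Comparison of minimisers in different norms | Young's inequality with a fixed test field |
| Fractional core | Product approximation and estimates from [CFP1] | Fourier series on a hemisphere |

We use no regularity or convergence of the minimisers, and no result of [B], [CFP1] or [CFP2].

Several ingredients are classical. Section 2 is Maxwell's solid-angle construction, and the duality in Lemma 3 is Thomson's principle. Bounding energy by degree on concentric spheres is in the spirit of [BCL]. For $s=\frac12$, Lemma 5 is the known energy–degree inequality; see [MS]. For the Fourier formula for the degree, see [Br].

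### Standard tools

Besides Hodge theory and the chain rule in $BV$, we use the following facts.

**(T1)** On $M$, if $1<q<\infty$ and $\Delta\xi\in W^{-1,q}$, then $\xi\in W^{1,q}$.

**(T2)** On an oriented Riemannian manifold, a distributional 1-form orthogonal to all smooth, compactly supported, coclosed 1-forms is exact [dR].

**(T3)** Let $\frac12<s<1$. The Gagliardo–Nirenberg inequality $\|v\|_{H^s}\le C\|v\|_{W^{1,2s}}^s\|v\|_\infty^{1-s}$ holds. Every $u\in H^s(M;\mathbb S^1)$ factors as $e^{i\varphi}v$ with $\varphi\in H^s$ and $v\in W^{1,2s}(M;\mathbb S^1)$ [BM, Theorem 7.1]. The factorisation underlies the definition of (III). We use it only to show that minima are attained.

**(T4)** The extension theorem [CS, ST, CFS]. For $u\in H^s$ and $\varepsilon=2-2s$,
$$\|\Delta^{s/2}u\|_{L^2}^2=d_s\min_{U(\cdot,0)=u}\int_0^\infty\!\!\int_M h^{\varepsilon-1}|\nabla U|^2\,dV\,dh,\qquad d_s=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)}=\varepsilon+O(\varepsilon^2).$$
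The minimiser is an average of the heat flow:
$$U(\cdot,h)=\frac1{\Gamma(s)}\int_0^\infty e^{-t}t^{s-1}\,e^{-h^2\Delta/4t}u\,dt .$$
Hence $U$ is smooth for $h>0$, satisfies $|U|\le\|u\|_\infty$, and tends to $u$ in $H^s$ as $h\to0$. It is continuous up to $h=0$ wherever $u$ is continuous.

## 2. Proof of Theorem A

The current $Z$ is a finite measure, so (T1) gives $A\in W^{1,q}$ for $q$ near 1. Thus $\eta\in L^1$, and $\eta$ is smooth outside $\operatorname{spt}Z$. Since $\star\eta$ is exact, $\eta$ is coclosed and orthogonal to harmonic forms. From $\partial Z=0$ we get $d^*A=0$, and therefore
$$\int\eta\wedge d\zeta=\int(dA,d\zeta)=2\pi Z(\zeta).$$

Define a measure-valued 1-form $\sigma$ by $\int\sigma\wedge\xi=2\pi S(\xi)$. The last identity says that $\sigma-\eta$ is closed. Hence $\sigma-\eta=\omega_0-d\psi$ for a harmonic form $\omega_0$ and a distribution $\psi$. That is,
$$d\psi=\eta+\omega_0-\sigma .$$

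So $\psi\in BV(M)$. The singular part of $d\psi$ is $-\sigma$, which is carried by a rectifiable hypersurface and has density in $2\pi\mathbb Z$. Thus $\psi$ has no Cantor part, and its jumps lie in $2\pi\mathbb Z$. By the chain rule [AFP, Theorem 3.96], $u_0=e^{i\psi}$ belongs to $W^{1,1}$ and $ju_0=\eta+\omega_0$.

The maps $u_\alpha(x)=u_0(x)\exp\big(i\int_{x_0}^x\alpha\big)$, $\alpha\in\Lambda$, have all the stated properties. If $u$ is another distributionally harmonic map with singular set $Z$, then $\alpha=j(u\bar u_0)$ is closed and coclosed. So $\alpha$ is a smooth harmonic form, $u\bar u_0$ is smooth, and $\alpha\in\Lambda$. Finally $j(u\bar u_\alpha)=0$, so $u\bar u_\alpha$ is constant. ∎

## 3. The maps $u_\alpha$ near $\Sigma$

The normal bundle of $\Sigma$ is trivial, because its Euler class is the restriction of the Poincaré dual of $[\Sigma]=0$. Choose a Lipschitz orthonormal normal frame with $(\nu_1,\nu_2,T\Sigma)$ positively oriented, and consider
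$$(y,z)\mapsto\exp_y(z^1\nu_1+z^2\nu_2),\qquad y\in\Sigma,\quad z\in\mathbb R^2.$$
In local charts, its differential differs almost everywhere by $O(|z|)$ from the isometry it has at $z=0$. So for small $r_0$ it is a bi-Lipschitz map from $\Sigma\times\{|z|<r_0\}$ onto $T_{r_0}$. Since shortest geodesics to $\Sigma$ are normal, $r=|z|$. Writing $z=re^{i\theta}$, we have
$$g=g_0+O(r),\qquad g_0=dr^2+r^2d\theta^2+g_\Sigma,\qquad dV=(1+O(r))\,dV_0, \tag{1}$$
where $dV_0=r\,dr\,d\theta\,dy$ and the metric error is measured with $g_0$.

The letter $B$ will denote a nonnegative function lying in $L^q(M)$ for every $q<\infty$. It may depend on $\alpha$ and change from line to line. The exponent $\beta<1$ is arbitrary. Hölder's inequality gives
$$\int_{T_\delta}B/r=O(\delta^\beta),\qquad \|B\|_{L^2(T_\delta)}=O(\delta^\beta). \tag{2}$$

**Lemma 1.** *We have $R\in W^{1,q}$ for every $q<\infty$. Moreover,*
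$$|\eta-d\theta|+|j_\alpha-d\theta|\le B\ \text{ in }T_{r_0},\qquad \big||j_\alpha|-1/r\big|\le B\ \text{ in }M, \tag{3}$$
*and $u_\alpha$ has degree one on every meridian.*

*Proof.* Take $\tau$ supported in $T_{r_0}$ and put $\ell=\log(1/r)$. Let $\zeta$ be a smooth $(n-2)$-form and let $\phi=(\tau,\zeta)$. Integrating along normal rays and using (1), we get
$$\int(d\ell,d\phi)=2\pi\int_\Sigma\phi+O(\|d\phi\|_{L^1}),\qquad \int|\zeta|/r\le C\|\zeta\|_{W^{1,1}}.$$
In the first formula, the metric error $O(r)$ cancels $|d\ell|=1/r$.

By the Weitzenböck formula, $\Delta-\nabla^*\nabla$ has order zero. Hence
$$\begin{aligned}\int(\ell\tau,\Delta\zeta)&=\int(d\ell,d\phi)+O\Big(\int |\zeta|/r+|\ell|\,(|\zeta|+|\nabla\zeta|)\Big)\\&=2\pi Z(\zeta)+O(\|\zeta\|_{W^{1,q'}})\end{aligned}$$
for every $q'>1$. So $\Delta R\in W^{-1,q}$ for every $q<\infty$, and (T1) applies.

It follows that $\star\eta=d\ell\wedge\tau+O(B)$. By (1), $\star d\theta=d\ell\wedge\tau+O(1)$ and $|d\theta|=1/r+O(1)$. This proves (3).

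The degree of $u_\alpha$ is the same on all meridians of a component of $\Sigma$. If it were not one, Cauchy–Schwarz on these circles would give $\int|j_\alpha-d\theta|^2\ge c\int_0^{r_0}dr/r=\infty$, contradicting (3). ∎

By (1), there is a single constant $K$ such that
$$\int_{M_\delta}r^{-2}=2\pi L\log\frac1\delta+K+O(\delta),\qquad \int_Mr^{\varepsilon-2}=\frac{2\pi L}\varepsilon+K+o(1). \tag{4}$$
Indeed, $K=2\pi L\log r_0+\int_{M\setminus T_{r_0}}r^{-2}+\int_{T_{r_0}}r^{-2}(dV-dV_0)$.

**Lemma 2.** *The function $D_\alpha=|j_\alpha|^2-r^{-2}$ is integrable, and $K+\int_MD_\alpha=W+e_\alpha$. In problems (I) and (II),*
$$E_\varepsilon(u_\alpha)=N_\varepsilon+W+e_\alpha+o(1),$$
*with error $O(\varepsilon^\beta)$ in (I).*

*Proof.* By (3), $\big||j_\alpha|^p-r^{-p}\big|\le B/r$ uniformly for $1\le p\le2$. So (2), (4) and dominated convergence give both expansions, with constant term $K+\int D_\alpha$.

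Since $\eta$ is orthogonal to harmonic forms, this constant equals $W'+e_\alpha$, where $W'$ is determined by
$$\int_{M_t}|\eta|^2=2\pi L\log(1/t)+W'+o(1)\qquad(t\to0).$$
It remains to show that $W'=W$. Let $\chi(r)$ equal 0 for $r\le\delta$, equal 1 for $r\ge2\delta$, and be affine in between. Outside $\Sigma$ we have $d\eta=0$ and $|\eta|^2dV=\eta\wedge dA$. Stokes' theorem gives
$$\frac1\delta\int_\delta^{2\delta}\!\!\int_{M_t}|\eta|^2\,dV\,dt=\int_M\chi|\eta|^2=\frac1\delta\int_{T_{2\delta}\setminus T_\delta}dr\wedge\eta\wedge A .$$
By (3) and the Hölder continuity of $R$,
$$dr\wedge\eta\wedge A=\big[\log(1/r)+(R,\tau)(y)+O(r^{1/2}+rB)\big]\,dr\,d\theta\,dy .$$
The error contributes $o(1)$ by (2), and the logarithmic terms on the two sides agree. Hence $W'=2\pi\int_\Sigma R=W$. ∎

## 4. Test fields and sectors

Let $\delta<r_0/2$. Let $\mathcal X_\delta$ be the space of smooth coclosed 1-forms compactly supported in $M_\delta$. This domain has a bi-Lipschitz collar. So $C^\infty(M)$ is dense in $H^1(M_\delta)$, and every distribution on $M_\delta$ with differential in $L^2$ belongs to $H^1(M_\delta)$.

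**Lemma 3.** *For each $\alpha$,*
$$\begin{aligned}\min_{\varphi\in H^1(M_\delta)}\int_{M_\delta}|j_\alpha+d\varphi|^2&=\sup_{X\in\mathcal X_\delta}\int\big(2(X,j_\alpha)-|X|^2\big)\\&=2\pi L\log(1/\delta)+W+e_\alpha+O(\delta^\beta).\end{aligned}$$

*Proof.* By (T2), the $L^2$ 1-forms on $M_\delta$ split orthogonally as $\overline{\mathcal X_\delta}\oplus dH^1(M_\delta)$. Both the minimum and the supremum equal the squared norm of the first component of $j_\alpha$. By Lemma 2, it suffices to show that the second component is small:
$$\Big|\int_{M_\delta}(j_\alpha,d\varphi)\Big|\le C\delta^\beta\|d\varphi\|_{L^2(M_\delta)}\qquad\text{for }\varphi\in C^\infty(M). \tag{5}$$

Let $m(y)$ be the mean of $\varphi(y,\cdot)$ over $\delta<|z|<2\delta$. Keep $\varphi$ on $M_\delta$, and replace it in $T_\delta$ by
$$\tilde\varphi(y,r,\theta)=m(y)+\frac r\delta\big(\varphi(y,2\delta-r,\theta)-m(y)\big).$$
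The resulting function is Lipschitz on $M$. Poincaré's inequality on the planar annulus, and Jensen's inequality for $dm$, give
$$\|d\tilde\varphi\|_{L^2(T_\delta)}\le C\|d\varphi\|_{L^2(M_\delta)}$$
with $C$ independent of $\delta$. Using $d^*j_\alpha=0$, then (1) and (3), we find
$$-\int_{M_\delta}(j_\alpha,d\varphi)=\int_{T_\delta}(j_\alpha,d\tilde\varphi)=\int_{T_\delta}r^{-2}\partial_\theta\tilde\varphi\,dV_0+O\Big(\int_{T_\delta}B\,|d\tilde\varphi|\Big).$$
The first integral on the right vanishes on integrating in $\theta$. Now (2) gives (5). ∎

Lemma 3 is Theorem B(b) for problem (I), including the rate.

Since $\Sigma$ has codimension two, general position shows that $H_1(M_\delta;\mathbb Z)\to H_1(M;\mathbb Z)$ is onto, with kernel generated by meridians. A harmonic 1-form orthogonal to $\mathcal X_\delta$ is exact on $M_\delta$. It therefore has zero periods on $M$, and vanishes. As $\Lambda$ is a lattice in a finite-dimensional space, we obtain:

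**(F)** The numbers $\int(X,j_\alpha)$, for $X\in\mathcal X_\delta$, determine $\alpha$. A subset of $\Lambda$ on which each of them is bounded is finite.

For a smooth coclosed $X$, taken in $\mathcal X_\varepsilon$ in problem (I), put
$$P_X(u)=\int(X,ju).$$
On $M$ this extends to a continuous quadratic form on $H^{1/2}$, by the duality of $H^{1/2}$ and $H^{-1/2}$.

**Lemma 4.** *The maps $e^{i\varphi}u_\alpha$ with $\varphi\in C^\infty(M)$ are dense in $\mathcal S_\alpha$ in the energy norm, and $P_X=\int(X,j_\alpha)$ on $\mathcal S_\alpha$. Theorem B(a) holds.*

*Proof.* *Density.* Approximate the phase by smooth functions. In (I) and (II), the maps converge by dominated convergence. In (III), treat the $W^{1,2s}$ part of the phase in this way and apply (T3). For the $H^s$ part, use dominated convergence in the Gagliardo double integral, with
$$|e^{i\varphi(x)}v(x)-e^{i\varphi(x')}v(x')|\le|\varphi(x)-\varphi(x')|+|v(x)-v(x')|.$$
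Multiplication by a smooth phase leaves $P_X$ unchanged, since $d^*X=0$. By the same approximation, this holds for all the allowed phases. So $P_X=\int(X,j_\alpha)$ on $\mathcal S_\alpha$, and the sectors are disjoint by (F).

*The sectors make up the admissible class.* Their elements are admissible by Lemma 1, because phases change neither the singular set nor the degrees. Conversely, let $u$ be admissible.

In (II), solve $\Delta\varphi=d^*ju$ with $\varphi\in W^{1,p}$ and apply Theorem A to $e^{-i\varphi}u$. Problem (III) reduces to (II) by its definition.

In (I), put $v=u\bar u_0$. Then $d(jv)=2\,dv^1\wedge dv^2=0$. Multiplying $v$ by an $H^1$ phase, we remove the component of $jv$ in $dH^1(M_\varepsilon)$. Now $jv$ is closed and coclosed, so $v$ is smooth. The periods of $jv$ lie in $2\pi\mathbb Z$ and vanish on meridians, so they are the periods of some $\alpha\in\Lambda$. Thus $jv-\alpha$ is exact, and $u\in\mathcal S_\alpha$.

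*Minima are attained.* On a sector, (I) and (II) are convex coercive problems for $d\varphi$. In (III), the direct method applies once $\mathcal S_\alpha$ is weakly sequentially closed. Let $u$ be a weak $H^s$ limit of maps in $\mathcal S_\alpha$, and factor it as $e^{i\varphi}v$ by (T3). Since $H^s$ embeds compactly in $H^{1/2}$,
$$\int(X,jv)=P_X(u)=\int(X,j_\alpha)$$
for all smooth coclosed $X$. So $jv-j_\alpha$ is exact, and $u\in\mathcal S_\alpha$.

Finally, in each problem $P_X$ is bounded on sets of bounded energy. By (F), only finitely many sectors compete for the global minimum. ∎

## 5. The fractional core

Let $\varepsilon=2-2s\in(0,1)$. On $\mathbb R^2\times(0,\infty)$ use the coordinates
$$z=\rho\operatorname{sech}t\;e^{i\theta},\qquad h=\rho\tanh t .$$
The Euclidean metric is $d\rho^2+\rho^2\operatorname{sech}^2t\,(dt^2+d\theta^2)$. Dropping the radial derivative gives
$$h^{\varepsilon-1}|\nabla U|^2\,dz\,dh\ \ge\ \rho^{\varepsilon-1}\,w(t)\big(|U_t|^2+|U_\theta|^2\big)\,dt\,d\theta\,d\rho, \tag{6}$$
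where $w(t)=(\tanh t)^{\varepsilon-1}$. The essential point is that $w$ is decreasing.

We first minimise $Q(b)=\int_0^\infty w\,(|b'|^2+|b|^2)\,dt$ subject to $b(0)=1$. Put $x=\operatorname{sech}t$ and
$$f(t)=\frac{xF(x^2)}{F(1)},\qquad F={}_2F_1\big(\tfrac12,\tfrac32-s;2;\cdot\big).$$
Differentiating in $t$ gives $w^{-1}(w(x^m)')'=m^2x^m-m(m+\varepsilon)x^{m+2}$. Comparing coefficients then shows that $(wf')'=wf$. Gauss's formulas [DLMF, §15.4(ii)] give
$$F(1)=\frac{\Gamma(s)}{\Gamma(\frac32)\Gamma(s+\frac12)},\qquad \lim_{\xi\uparrow1}(1-\xi)^{1-s}F'(\xi)=\frac{\Gamma(1-s)}{\Gamma(\frac12)\Gamma(\frac32-s)} .$$
Since $1-x^2=\tanh^2t$, it follows that
$$\mu:=-\lim_{t\downarrow0}wf'=\frac{\Gamma(1-s)\Gamma(s+\frac12)}{\Gamma(s)\Gamma(\frac32-s)}=\frac{c_s}{d_s}.$$

The coefficients of $F$ are positive, so $0<f\le\operatorname{sech}t$. Also $0\le-w(t)f'(t)=\int_t^\infty wf\le w(t)\int_t^\infty f$. Therefore, uniformly in $\varepsilon$,
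$$f(0)=1,\qquad |f(t)|,\ |f'(t)|\le2e^{-t}. \tag{7}$$

If $Q(b)<\infty$, then $b\in H^1(0,\infty)$, and integration by parts gives $\int w(f'b'+fb)=\mu\,b(0)$. Taking $b=f$, and then using Cauchy–Schwarz, we get
$$Q(f)=\mu,\qquad Q(b)\ge\mu|b(0)|^2. \tag{8}$$

**Lemma 5.** *Let $U(t,\theta)$ be continuous for $t\ge0$ and smooth for $t>0$. Suppose that $U(0,\cdot)$ is a smooth map $\mathbb S^1\to\mathbb S^1$ of degree one. Then*
$$d_s\iint w\,\big(|U_t|^2+|U_\theta|^2\big)\,dt\,d\theta\ge2\pi c_s .$$

*Proof.* Write $U=\sum_kb_k(t)e^{ik\theta}$. For $k\ne0$, rescale $t$ and use $w(t/|k|)\ge w(t)$:
$$\int w\,(|b_k'|^2+k^2|b_k|^2)\,dt\ \ge\ |k|\,Q\big(b_k(\cdot/|k|)\big)\ \ge\ \mu\,|k|\,|b_k(0)|^2 .$$
Now sum over $k$, and use $\sum_kk|b_k(0)|^2=\frac1{2\pi}\oint jU(0,\cdot)=1$. ∎

**Lemma 6.** *In problem (III), $E_\varepsilon(u_\alpha)\le N_\varepsilon+W+e_\alpha+o(1)$.*

*Proof.* In (T4), use the competitor $f(t)u_\alpha$, where $\sinh t=h/r$ on all of $M\times(0,\infty)$. Since $|dr|=1$ almost everywhere, $|\nabla t|=1/r$. The squared gradient of the competitor is therefore
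$$f'^2r^{-2}+f^2|j_\alpha|^2=(f'^2+f^2)\,r^{-2}+f^2D_\alpha .$$
Over a fixed point of $M$ we have $h^{\varepsilon-1}dh=r^\varepsilon w\cosh^\varepsilon t\,dt$. Hence
$$E_\varepsilon(u_\alpha)\le I_1\int_Mr^{\varepsilon-2}+I_2\int_Mr^\varepsilon D_\alpha,$$
where
$$I_1=d_s\int_0^\infty w\cosh^\varepsilon t\,(f'^2+f^2)\,dt,\qquad I_2=d_s\int_0^\infty w\cosh^\varepsilon t\,f^2\,dt .$$

We have $w\le\coth t$ and $0\le\cosh^\varepsilon t-1\le\varepsilon te^t$. So (7) and (8) give $I_1=c_s+O(\varepsilon^2)$. By (7) again,
$$I_2=d_s\Big(\int_0^1t^{\varepsilon-1}dt+O(1)\Big)=1+O(\varepsilon).$$
By (4) and dominated convergence, the upper bound equals $N_\varepsilon+K+\int D_\alpha+o(1)$. Lemma 2 identifies the constant. ∎

## 6. The lower bound

**Lemma 7.** *Fix a small $\delta>0$ and $X\in\mathcal X_\delta$. In any of the three problems, let $\varepsilon\to0$ along a sequence. Let $v_\varepsilon=e^{i\varphi_\varepsilon}u_{\alpha_\varepsilon}$, with $\varphi_\varepsilon\in C^\infty(M)$ and $E_\varepsilon(v_\varepsilon)\le N_\varepsilon+O(1)$. Then*
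$$E_\varepsilon(v_\varepsilon)-N_\varepsilon\ \ge\ (2+o(1))\int(X,j_{\alpha_\varepsilon})-\int|X|^2-2\pi L\log\frac1\delta-C\delta+o(1), \tag{9}$$
*where $C$ depends only on $M$ and $\Sigma$.*

*Proof.* Write $v=v_\varepsilon$. In (III), let $U$ be its minimising extension. In (I), set $p=2$. We estimate the energy in two disjoint regions.

*Near $\Sigma$.* The map $v$ is smooth outside $\Sigma$ and has degree one on each meridian. So $\int_0^{2\pi}|\partial_\theta v|^p\,d\theta\ge2\pi$. By (1), the energy in $T_\delta$ is at least
$$2\pi L\int_\varepsilon^\delta(1-Cr)\frac{dr}r\quad\text{in (I)},\qquad 2\pi L\int_0^\delta(1-Cr)\,r^{\varepsilon-1}dr\quad\text{in (II)}.$$
In (III), apply (1), (6) and Lemma 5 for each $y\in\Sigma$. The energy of $U$ in $\{r^2+h^2<\delta^2\}$ is at least
$$2\pi L\,c_s\int_0^\delta(1-C\rho)\,\rho^{\varepsilon-1}d\rho .$$
In all three cases, the bound is at least
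$$N_\varepsilon-2\pi L\log(1/\delta)-C\delta+o(1). \tag{10}$$

*Away from $\Sigma$.* In (I) and (II), Young's inequality gives
$$\int_{M_\delta}|jv|^p\ \ge\ p\,P_X(v)-(p-1)\int|X|^{p/(p-1)} .$$

In (III), put $U^h=U(\cdot,h)$. Since $|U|\le1$,
$$\int_{M_\delta}|dU^h|^2\ \ge\ \int_{M_\delta}|jU^h|^2\ \ge\ 2P_X(U^h)-\int|X|^2. \tag{11}$$
View $X$ as a divergence-free vector field. Integration by parts gives
$$\Big|\frac d{dh}P_X(U^h)\Big|=\Big|2\int_M\operatorname{Im}\big(\partial_h\bar U\,\partial_XU\big)\Big|\le\|X\|_\infty\int_M|\nabla U|^2 .$$
Since $E_\varepsilon(v)=O(1/\varepsilon)$, it follows that for $0<h\le\varepsilon^3$,
$$|P_X(U^h)-P_X(v)|\le\|X\|_\infty\,\varepsilon^{3(1-\varepsilon)}\,E_\varepsilon(v)/d_s=O(\varepsilon).$$
Now integrate (11) over $0<h<\varepsilon^3$ against $d_sh^{\varepsilon-1}dh$. This measure has total mass $d_s\varepsilon^{3\varepsilon}/\varepsilon$, which tends to 1.

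So in all three cases, the energy in the outer region is at least
$$(2+o(1))P_X(v)-\int|X|^2+o(1).$$
Since $P_X(v)=\int(X,j_{\alpha_\varepsilon})$, adding (10) proves (9). ∎

**Proof of Theorem B.** Part (a) is in Lemma 4.

For (b), the upper bound is given by Lemmas 2 and 6. By Lemma 4, choose $v_\varepsilon\in\mathcal S_\alpha$ with smooth phase and with energy within $\varepsilon$ of the minimum. In (9), let $\varepsilon\to0$ and then take the supremum over $X\in\mathcal X_\delta$. Lemma 3 gives
$$\liminf_{\varepsilon\to0}\Big(\min_{\mathcal S_\alpha}E_\varepsilon-N_\varepsilon\Big)\ge W+e_\alpha-O(\delta^\beta).$$
Let $\delta\to0$. The rate in (I) was proved in Lemma 3.

For (c), take global minimisers along any sequence $\varepsilon\to0$, and let $\alpha_\varepsilon$ be their sectors. Their energies are at most $E_\varepsilon(u_0)\le N_\varepsilon+O(1)$. Approximate them as above, and apply (9) to $X$ and to $-X$. This shows that $\int(X,j_{\alpha_\varepsilon})$ is bounded for every $X\in\mathcal X_\delta$. By (F), the $\alpha_\varepsilon$ take finitely many values. By (b), any value $\alpha$ taken infinitely often satisfies $e_\alpha\le e_{\alpha'}$ for all $\alpha'\in\Lambda$. This proves (c). ∎

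**A numerical check of $\kappa$ (not used in the proof).** On the round sphere $\mathbb S^2$, let $u=e^{i\theta}$, where $\theta$ is the longitude. Then $L=2$, $e_\alpha=0$ and $W=4\pi\log2$. With $a_m=4^{-m}\binom{2m}m$, expansion in spherical harmonics gives
$$\|\Delta^{s/2}u\|_{L^2}^2=\pi^3\sum_{m\ge0}(4m+3)\,a_m^2a_{m+1}^2\,\big[(2m+1)(2m+2)\big]^{s-1}.$$
After dividing by $4\pi$ and subtracting $1/(2-2s)$, the limit as $s\to1$ is numerically $0.9635$. This agrees with $\log2+\kappa$. The formula without $\kappa$ would give $\log2\approx0.6931$.
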